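# The critical exponent for effectively damped wave equations with integrable data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which powers $p$, up to the energy-critical one, give global small solutions of $u_{tt}-\Delta u+b(t)u_t=|u|^p$ for integrable data of finite energy. The result holds in every dimension and for merely measurable effective damping. The threshold is the Fujita exponent $1+2/n$ if $n\le4$. It is strictly larger if $n\ge5$, even for $b\equiv1$. We also find the smallest polynomial weight on the data that restores the Fujita exponent.

## 1. Introduction and results

We consider real-valued solutions of
$$u_{tt}-\Delta u+b(t)u_t=f(u),\qquad (u,u_t)(0)=(u_0,u_1),\qquad x\in\mathbb R^n,\tag{1}$$
where
$$f(0)=0,\qquad |f(u)-f(v)|\le C_f|u-v|(|u|+|v|)^{p-1}.\tag{2}$$
Throughout, $1<p<\infty$, and $p\le\frac{n+2}{n-2}$ if $n\ge3$.

A *solution* is a distributional solution in $C_tH^1\cap C^1_tL^2$. If $n\ge3$ and $p>\frac n{n-2}$, we also impose the usual Strichartz condition $u\in L^{2(n+1)/(n-2)}_{t,x}$ on compact time intervals.

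Write $p_F=1+2/n$ and $\mathcal A=(L^1\cap H^1)\times(L^1\cap L^2)$.

### Known results

For $b\equiv1$ and compactly supported data, the critical exponent is $p_F$ [TY, Z]. Lin, Nishihara and Zhai [LNZ] extended this to power-like $b$, with $p<\frac{n+2}{n-2}$.

The main theorem of D'Abbicco, Lucente and Reissig [DLR, Theorem 1] gives global existence for $p>p_F$, with $p\le\frac n{n-2}$ if $n\ge3$. It assumes a Gaussian weight on the data and a monotone $C^3$ damping satisfying symbol estimates. Their Theorem 2 treats data in $\mathcal A$ if, in addition, $n\le4$ and $p\ge2$. The best further results known to me are the following.

* **Weighted data.** Wakasugi [W] replaced the Gaussian by $\langle x\rangle^\kappa$ with $\kappa>n/2+1$. Ikeda, Sobajima and Wakasugi [ISW] reached $\kappa>n/2$ (for $n\ge2$) with data in weighted $H^2\times H^1$. They assume $b\in C^1$, $1/b\notin L^1$ and $|b'|/b^2\lesssim(1+t)^{-\gamma}$ for some $\gamma>0$. For $b\equiv1$, see [HKN] and Sobajima [So], who needs $p\ge1+4/(n+2\kappa)$ when $\kappa<n/2$. The papers [W, ISW, So] assume $p\le\frac n{n-2}$.
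* **Unweighted data, $b\equiv1$.** For data in $\mathcal A$ and $3\le n\le6$, the results of Ikehata–Ohta [IO] and Ikeda–Inui–Okamoto–Wakasugi [IIOW] cover $\frac12+\sqrt{\frac14+\frac4n}<p\le\frac n{n-2}$. Nakao and Ono [NO] cover $p\ge1+4/n$ in all dimensions. Blow-up was known for $p\le p_F$, which leaves a gap for every $n\ge3$.
* **Related work.** Matsunaga [Ma] showed that for data in $\dot H^{-\gamma}$, $n\le6$, the critical exponent departs from its scaling value when $\gamma$ is large. Such data need not be integrable. Linear decay for damping of low regularity is studied in [VL].

### New results

Set
$$\Lambda(t)=\int_0^tb,\qquad g(t)=\int_t^\infty e^{\Lambda(t)-\Lambda(s)}ds,\qquad G(t)=1+\int_0^tg,\qquad R=\sqrt G .$$
The function $g$ was used in [LNZ], and it satisfies $g'=bg-1$. Our only assumption on the damping is
$$0\le b\in L^1_{\rm loc}[0,\infty),\qquad g(0)<\infty,\qquad G\to\infty\ \text{ and }\ bG/g\to\infty\ \text{ as }t\to\infty.\tag{H}$$

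Lemma 4 shows that (H) holds in both of the following cases.

* **(E1)** $b$ is measurable and $b\approx b_0$, where $0<b_0\in C^1$, $b_0'/b_0^2\to0$ and $1/b_0\notin L^1$. Then $G\approx1+\int_0^t1/b$. This includes the dampings in the existence theorems of [DLR, LNZ, W, ISW].
* **(E2)** $b$ is any measurable function with $1\le b(t)\le1+t$.

For $1\le r\le\ell\le2$, let $\mathcal D_{r,\ell}=(L^r\times L^r)\cap X_\ell$, where
$$\|(u_0,u_1)\|_{X_\ell}=\Big(\sum_Q\|(u_0,\nabla u_0,u_1)\|_{L^2(Q)}^\ell\Big)^{1/\ell}$$
and $Q$ runs over the unit lattice cubes. Thus $\mathcal D_{1,2}=\mathcal A$. Define $\beta$, $q\in[r,\ell]$ and $m$ by
$$\beta=(n-1)\Big(\frac1r-\frac12\Big),\qquad \frac{1+\beta}q=\frac1r+\frac\beta\ell,\qquad m=\max\Big\{r,\frac qp\Big\}.$$
In the single case $r=1$, $p=q$, let $m$ instead be any number larger than and sufficiently close to $1$.

**Theorem 1.** *Assume (H). Let $n\ge1$ and $1\le r\le\ell\le2$, and consider the conditions*
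$$p>1+\frac2n,\qquad p\ge1+\frac{2r}n,\qquad p(p-1)\ge\frac{2q}n.\tag{C}$$

*(a) If (C) holds and $\varepsilon=\|(u_0,u_1)\|_{\mathcal D_{r,\ell}}$ is small enough, then (1) has a unique global solution, and*
$$\|u(t)\|_2+R(t)\|(\nabla u,u_t)(t)\|_2\le C\varepsilon R(t)^{-n(1/m-1/2)}.\tag{3}$$

*(b) If (C) fails and $f(u)=|u|^p$, there is a smooth $u_0\ge0$ with $(u_0,0)\in\mathcal D_{r,\ell}$ such that the data $(\varepsilon u_0,0)$ admit no global solution for any $\varepsilon>0$.*

The first corollary is the sharp form of [DLR, Theorem 1].

**Corollary 2.** *Assume (H). Let $\kappa_n=0$ for $n\le4$, and*
$$\kappa_n=\frac{n(n^2-3n-6)}{2(n-1)(n+2)}\quad\text{for }n\ge5.$$
*If $p>p_F$ and $\varepsilon=\|(u_0,u_1)\|_1+\|\langle x\rangle^{\kappa_n}(u_0,\nabla u_0,u_1)\|_2$ is small, then the solution is global and (3) holds with $m=1$. For $n\ge5$, if $\kappa_n$ is replaced by any $\kappa\in[0,\kappa_n)$, global existence fails for $f=|u|^p$ and all $p>p_F$ close to $p_F$.*

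The second is the sharp form of [DLR, Theorem 2].

**Corollary 3.** *Assume (H) and let $f=|u|^p$. All small data in $\mathcal A$ have global solutions if and only if*
$$p>1+\frac2n\quad(n\le4),\qquad\qquad p\ge\frac12+\sqrt{\frac14+\frac{4(n+1)}{n(n+3)}}\quad(n\ge5).$$

| $n$ | 3 | 4 | 5 | 6 | 9 |
|---|---|---|---|---|---|
| previous blow-up bound $p_F$ | 1.667 | 1.5 | 1.4 | 1.333 | 1.222 |
| **exact threshold in $\mathcal A$** | **1.667** | **1.5** | **1.422** | **1.377** | **1.288** |
| previous existence bound, $b\equiv1$ | 1.758 | 1.618 | 1.525 | 1.457 | 1.444 |

For $m=1$, estimate (3) gives the rates of [DLR] for $u$ and $\nabla u$. Their faster rate for $u_t$ is not claimed under (H).

The new exponent arises because high frequencies spread, and increase their $L^1$ norm, before the damping removes them. The nonlinearity converts them into low-frequency mass, which persists.

**Notation.** $N$ denotes an arbitrarily large number, on which constants may depend. Fix a radial $\chi\in C_c^\infty(\{|\xi|<2\})$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Let $P_{\le\lambda}$ be the multiplier $\chi(\xi/\lambda)$, and let $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$. Put $\phi(x)=\langle x\rangle^{-n-1}$ and $\phi_\rho=\rho^{-n}\phi(\cdot/\rho)$.

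## 2. The damping and the propagators

**Lemma 4.** *Each of (E1) and (E2) implies (H). Under (H), $g=o(R)$ and*
$$\int_s^\infty e^{\Lambda(s)-\Lambda(\tau)}R(\tau)^Nd\tau\lesssim g(s)R(s)^N.$$

*Proof.* In case (E1), first let $b=\vartheta b_0$ with $\vartheta>0$ constant. Since $1/b_0=o(t)$, the function $e^{-\Lambda}$ decays faster than any power. Integrating $-(e^{-\Lambda}/b_0)'=(\vartheta+o(1))e^{-\Lambda}$ gives $g\approx1/b_0$. Since $g$ decreases when $b$ increases, the same holds whenever $b\approx b_0$. Next, $(b_0^{-2})'=o(1/b_0)$ gives $b_0^{-2}=o(G)$. Hence $bG/g\approx b_0^2G\to\infty$.

In case (E2) we have $(1+t)^{-1}\lesssim g\le1$, and (H) follows.

Now assume (H). For any $K\ge1$ we have $b\ge KG'/G$ at large times. Hence, for large $t$,
$$g(t)^2=2\int_t^\infty e^{2\Lambda(t)-2\Lambda(s)}g(s)\,ds\le2\int_t^\infty\Big(\frac{G(t)}{G(s)}\Big)^{2K}G'(s)\,ds=\frac{2G(t)}{2K-1}.$$
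So $g=o(R)$. Consequently, at large times,
$$-(e^{-\Lambda}gR^N)'=e^{-\Lambda}R^N\Big(1-\frac{Ng^2}{2G}\Big)\ge\tfrac12e^{-\Lambda}R^N.$$
Integration proves the last claim for large $s$. For bounded $s$ it follows by continuity. ∎

Let $K_0(t,s,\mu)$ and $K_1(t,s,\mu)$ solve $y''+by'+\mu^2y=0$ with data $(1,0)$ and $(0,1)$ at $t=s$. Write $K_i(t,s)$ for the Fourier multipliers with $\mu=|\xi|$. Duhamel's formula reads
$$u(t)=u^{\rm lin}(t)+\int_0^tK_1(t,s)f(u(s))\,ds,\qquad u^{\rm lin}(t)=K_0(t,0)u_0+K_1(t,0)u_1.$$
The representation in the next lemma is due to Kac and Kaplan [Kac, Kap].

**Lemma 5.** *For $0\le s\le t$,*
$$K_1(t,s,\mu)=\int_s^te^{\Lambda(s)-\Lambda(\tau)}K_0(t,\tau,\mu)\,d\tau.\tag{4}$$
*There is a probability measure $\nu=\nu_{t,s}$ on $[s-t,t-s]$, with $\nu(\{t-s\})>0$, such that*
$$K_0=\int\cos(\sigma\mu)\,d\nu(\sigma),\qquad K_1=\int\frac{\sin(\sigma\mu)}\mu\,d\nu(\sigma),\qquad\int\cosh\frac\sigma{R(t)}\,d\nu(\sigma)\le e.\tag{5}$$

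*Proof.* The pair $(K_0,K_1)$ is the first row of the fundamental matrix. Hence $\partial_sK_0=\mu^2K_1$ and $\partial_sK_1=bK_1-K_0$, which gives (4).

The matrix of the system is $A_0+\frac b2(J-I)$, where $A_0=\begin{pmatrix}0&1\\-\mu^2&0\end{pmatrix}$ and $J=\operatorname{diag}(1,-1)$. Since $JA_0=-A_0J$, iterating Duhamel's formula expresses the fundamental matrix as
$$e^{(\Lambda(s)-\Lambda(t))/2}\sum_{k\ge0}\int_{s<t_1<\dots<t_k<t}J^ke^{\sigma A_0}\prod_{i=1}^k\frac{b(t_i)\,dt_i}2 .$$
Here $\sigma=\sum_{i=0}^k(-1)^i(t_{i+1}-t_i)$, with $t_0=s$ and $t_{k+1}=t$. The scalar weights have total mass one. Let $\nu$ be the law of $\sigma$. The term $k=0$ gives the atom, and the first row gives the two formulas, for all complex $\mu$.

Take $\mu=i/R(t)$. Then $K_0>0$, so $K_1\ge0$ by (4), and so $K_0$ is nonincreasing in $s$. Now (4) gives $K_1\le g(s)K_0$. Thus $-\partial_sK_0\le g(s)K_0/G(t)$, and $K_0\le e$. ∎

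By (5), $|\partial_\xi^jK_0(t,s,|\xi|)|\lesssim R(t)^{|j|}$ for every multi-index $j$. Together with (4), this gives, for fixed $A\ge1$,
$$|P_{\le A/R(t)}K_0(t,s)h|+g(s)^{-1}|P_{\le A/R(t)}K_1(t,s)h|\le C_A\,\phi_{R(t)}*|h|.\tag{6}$$

We also use the classical bound $\|\cos(\sigma|\nabla|)P_\lambda\|_{L^r\to L^r}\lesssim(1+\lambda|\sigma|)^\beta$ for $1\le r\le2$; see [Mi] and [St, Ch. IX]. By (4) and (5), it yields
$$\|P_\lambda u^{\rm lin}(t)\|_r\lesssim(\lambda R(t))^\beta\|(u_0,u_1)\|_r\qquad(\lambda\ge1).\tag{7}$$

## 3. A pointwise bound for the local energy

For scalar or vector-valued $h$, put
$$S_\rho h(x)=\rho^{n/2}\|\phi_\rho(x-\cdot)h\|_2,\qquad\|h\|_{d,\rho}=\|S_\rho h\|_d.$$
Let $Q$ run over the lattice cubes of side $\rho$. The discrete Young inequality gives
$$\|h\|_{d,\rho}\approx\rho^{n/d-n/2}\Big(\sum_Q\|h\|_{L^2(Q)}^d\Big)^{1/d},\qquad1\le d\le\infty.\tag{8}$$
Hence $\|h\|_{2,\rho}\approx\|h\|_2$. Also, for $d\le2$, $d_1\ge d$ and $\rho_1\le2\rho$,
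$$\|h\|_d\lesssim\|h\|_{d,\rho},\qquad\|h\|_{d_1,\rho}\lesssim\rho^{n/d_1-n/d}\|h\|_{d,\rho},\qquad\|h\|_{d,\rho}\lesssim(\rho/\rho_1)^{n/2}\|h\|_{d,\rho_1}.\tag{9}$$
For $d<\infty$, with $d\le\frac{2n}{n-2}$ if $n\ge3$, Sobolev's inequality on $Q$ gives
$$\rho^{-n/d}\|h\|_{L^d(Q)}\lesssim\rho^{-n/2}\|(h,\rho\nabla h)\|_{L^2(Q)}\lesssim\inf_QS_\rho(h,\rho\nabla h).\tag{10}$$
Finally, $S_\rho\phi_\rho\lesssim\phi_\rho$ and $S_\rho(h(\cdot-y))\lesssim\langle y/\rho\rangle^{n+1}S_\rho h$. By Minkowski's inequality, for $\lambda\rho\ge1$,
$$S_\rho(\phi_\rho*|h|)\lesssim\phi_\rho*|h|,\qquad S_\rho P_{\le\lambda}h\lesssim S_\rho h,\qquad S_\rho(h-P_{\le\lambda}h)\lesssim\lambda^{-1}S_\rho\nabla h.\tag{11}$$

For a solution $u$, define
$$U(t)=S_{R(t)}\big(u,R\nabla u,Ru_t\big)(t),\qquad\Gamma_t=|u_0|+|u_1|+\int_0^tg(s)|f(u(s))|\,ds.$$

**Proposition 6.** *Let $f$ satisfy (2) and be globally Lipschitz. There is $\eta>0$ such that, if $\|U(t)\|_\infty^{p-1}\le\eta/G(t)$ on $[0,T]$, then with $\rho=R(T)$,*
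$$U(T)\lesssim\rho^{-2n}S_\rho(u_0,\nabla u_0,u_1)+\phi_\rho*\Gamma_T\quad\text{pointwise}.\tag{12}$$
*The constants do not depend on $T$ or on the global Lipschitz constant of $f$.*

*Proof.* Fix $x_0$. Set $\omega=\rho^n\phi_\rho(x_0-\cdot)^2$ and $[h]=S_\rho h(x_0)=(\int\omega|h|^2)^{1/2}$. For $t\le T$ we have $|\nabla\omega|\lesssim\omega/R(t)$ and $|\nabla^2\omega|\lesssim\omega/G(t)$. Put
$$D=[u_t]^2+[\nabla u]^2+G^{-1}[u]^2.$$
The weight $\omega$ is comparable to a constant on each cube of side $R(t)$. So (10) and the hypothesis give $\int\omega|u|^{p+1}\lesssim\eta D$.

With $F(u)=\int_0^uf$, define
$$\mathcal E=\tfrac12[u_t]^2+\tfrac12[\nabla u]^2-\int\omega F(u),\qquad\mathcal P=\int u_t\nabla\omega\cdot\nabla u,\qquad\mathcal Q=\tfrac12[u]^2+g\int\omega uu_t.$$
Integration by parts, justified by mollifying in $x$, gives for a.e. $t$
$$\begin{aligned}
\mathcal E'&=-b[u_t]^2-\mathcal P,\\
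\mathcal P'&=-b\mathcal P+\int\Delta\omega\,\big(\tfrac12|\nabla u|^2-\tfrac12u_t^2-F(u)\big)-\int\nabla^2\omega(\nabla u,\nabla u),\\
\mathcal Q'&=g\Big([u_t]^2-[\nabla u]^2-\int u\nabla\omega\cdot\nabla u+\int\omega uf(u)\Big).
\end{aligned}$$
The last line uses $g'=bg-1$. The same identity cancels the flux $\mathcal P$. For small $\eta$ we obtain
$$(\mathcal E-g\mathcal P)'\le-b[u_t]^2+C_1\frac gGD,\qquad \frac{\mathcal Q'}g\le-\tfrac34[\nabla u]^2+C\big([u_t]^2+G^{-1}[u]^2\big),$$
with $C_1=C_1(n)$.

Fix $k\ge\max\{2n,2C_1+4\}$ and let
$$\mathcal L=G^{k+1}(\mathcal E-g\mathcal P)+2kG^k\mathcal Q.$$
Since $g=o(R)$, there is $T_0$, independent of $T$, such that for small $\eta$ and $t\ge T_0$,
$$\mathcal L\approx G^{k+1}D,\qquad\mathcal E-g\mathcal P\le D,\qquad\mathcal Q/G\le[u_t]^2+G^{-1}[u]^2.$$
In the resulting bound for $\mathcal L'/(gG^k)$, the coefficient of $[\nabla u]^2$ is $C_1+k+1-\frac32k\le-1$. The coefficient of $[u_t]^2$ is $C_k-bG/g$, which is negative by (H) after increasing $T_0$. Therefore
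$$\mathcal L'\le gG^k\big(-[\nabla u]^2+C_kG^{-1}[u]^2\big)\qquad(t\ge T_0).\tag{13}$$

We now use a localized form of Schonbek's Fourier splitting [Sc]. By (11),
$$[u]\le[P_{\le A/R}u]+CA^{-1}R[\nabla u].$$
For a large fixed $A$, (13) becomes $\mathcal L'\lesssim gG^{k-1}[P_{\le A/R}u]^2$. Duhamel's formula and (6) give
$$|P_{\le A/R(t)}u(t)|\lesssim\phi_{R(t)}*\Gamma_T\le(\rho/R(t))^n\phi_\rho*\Gamma_T.$$
Use (11) and integrate, recalling that $k>n$. If $T\ge T_0$, we obtain
$$\rho^{2k}U(T,x_0)^2\lesssim D(T_0)+\rho^{2k}(\phi_\rho*\Gamma_T)(x_0)^2.$$
For $t\le\min\{T,T_0\}$, Gronwall's inequality for $\mathcal E+[u]^2$ gives $D(t)\lesssim D(0)$. This proves (12) for all $T$. ∎

**Lemma 7.** *Let $1<d\le2$, $0\le s\le t$, $\lambda R(t)\ge1$ and $\rho=R(s)+1/\lambda$. If $\mathcal K$ is one of $K_0(t,s)$, $\nabla K_1(t,s)$ and $g(s)^{-1}K_1(t,s)$, then*
$$\|\mathcal KP_\lambda h\|_d\lesssim(\rho/R(t))^N\|P_\lambda h\|_{d,\rho}.\tag{14}$$

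*Proof.* The computation leading to (13) applies, for every large $k$, to real solutions of $y''+by'+\mu^2y=0$. One replaces $[u],[\nabla u],[u_t]$ by $|y|,\mu|y|,|y'|$ and sets $\mathcal P=F=0$.

Let $E=|y'|^2+\mu^2y^2$. Once $t\ge T_0$ and $\mu^2G\ge C_k$, the functional $\mathcal L\approx G^{k+1}E$ is nonincreasing. Before that time $R\lesssim1+1/\mu$, and $E$ itself is always nonincreasing. Hence
$$|K_0(t,s,\mu)|+\mu|K_1(t,s,\mu)|\lesssim\Big(\frac{R(s)+1/\mu}{R(t)}\Big)^N.\tag{15}$$

Write $R=R(t)$. The operators $\cos(\sigma|\nabla|)$ and $\nabla|\nabla|^{-1}\sin(\sigma|\nabla|)$ are $L^2$ contractions, and they enlarge supports by at most $|\sigma|$. By (8), their norms with respect to $\|\cdot\|_{1,R}$ are $O((1+|\sigma|/R)^n)$. So, by (5), $K_0$ and $\nabla K_1$ are uniformly bounded in this norm.

Compose them with $P_{\le2\lambda}-P_{\le\lambda/4}$, and interpolate with the $L^2$ bound from (15), using (8). For these two operators we get
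$$\|\mathcal KP_\lambda h\|_{d,R}\lesssim(\rho/R)^N\|P_\lambda h\|_{d,R}.$$
The same bound for $g(s)^{-1}K_1$ follows from (4) and Lemma 4. Now apply (9) and rename $N$. ∎

## 4. The a priori estimate

In this section we assume (C), and that $f$ satisfies (2) and is globally Lipschitz. We prove (3) with constants independent of the Lipschitz constant.

Put $\alpha=n/m$. By (C), $\alpha(p-1)\ge2$, with strict inequality if $m=1$. We also note that, for all $1\le r\le\ell\le2$,
$$\frac\ell q-1=\frac{\ell/r-1}{1+\beta}\le\frac{2(1/r-1/2)}{1+(n-1)(1/r-1/2)}\le\frac2{n+1}.\tag{16}$$

We write $u=z+w$, distinguishing two cases.

* **Case I: $\ell<pr$ or $\ell\le p$.** Put $z=0$ and $a=\ell$. Here $m=r$.
* **Case II: $\ell\ge pr$ and $\ell>p$.** Then $p<2$, $n\ge3$ and $\beta>0$. Put
$$z=(1-P_{\le1})u^{\rm lin},\qquad a=\frac{n\ell}{n+2},\qquad c=\frac\ell p>1.$$
By (16) and $p>p_F$, we have $r\le m\le c<a<q<\ell$.

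Define
$$M=M(T)=\varepsilon+\sup_{t\le T}\Big(R^{\alpha-n/\ell}\|U(t)\|_\ell+R^{\alpha-n/a}\|w(t)\|_a\Big).$$

We first check that $M$ is finite and continuous. By the energy inequality and finite propagation speed, the free wave group is strongly continuous on $X_d$ for $1\le d\le2$. Picard iteration therefore gives a global solution with $(u,u_t)\in C_tX_\ell$.

In Case II, $w$ has data $P_{\le1}(u_0,u_1)\in X_a$ and source $f(u)$. Moreover $|f(u)|\le C|u|^{1+2/n}$, where this one constant depends on the Lipschitz constant. By (10), $\|f(u)\|_{a,1}$ is locally bounded in time, so $(w,w_t)\in C_tX_a$. Thus $M$ is finite and continuous in both cases, and $M(0)\lesssim\varepsilon$.

We show that $M\lesssim\varepsilon+M^p$ whenever $M$ is below a fixed small constant.

**Step 1. The term $z$ in Case II.** For $\lambda\ge1$, Lemma 7 gives
$$\|P_\lambda u^{\rm lin}\|_\ell\lesssim\lambda^{-1}\|K_0P_\lambda\nabla u_0+\nabla K_1P_\lambda u_1\|_\ell\lesssim\varepsilon\lambda^{-1}R^{-N}.$$
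We combine this with (7) by Bourgain's summation trick. For any $J>0$, split $z=\sum_{j\ge1}P_{2^j}u^{\rm lin}$ at the frequency $JR^{-1-N/\beta}$. Using the last bound with a larger $N$, we get $z=z_1+z_2$ with
$$\|z_1\|_r\lesssim\varepsilon R^{-N}J^\beta,\qquad\|z_2\|_\ell\lesssim\varepsilon R^{-N}J^{-1}.$$
For $\tau>0$ choose $J=\tau^{q/\ell-1}$. By the definition of $q$,
$$|\{|z|>\varepsilon R^{-N}\tau\}|\lesssim(J^\beta/\tau)^r+(J\tau)^{-\ell}=2\tau^{-q}.$$
Therefore
$$\|z\|_{L^{q,\infty}}+\|z\|_\ell+\sup_{\lambda>0}\lambda\|P_\lambda z\|_\ell\lesssim\varepsilon R^{-N}.\tag{17}$$

**Step 2. The source.** Let $d=\ell$ in Case I, and $c\le d\le\ell$ in Case II. We claim that for $\rho\ge1$,
$$\int_{\{s\le T:\,R(s)\le\rho\}}g(s)\,\|\phi_\rho*|f(u(s))|\|_d\,ds\lesssim M^p\rho^{n/d-\alpha}.\tag{18}$$

We use $|f(u)|\lesssim|w|^p+|z|^p$. Let $m_1=\max\{1,a/p\}$. Then $m_1\le m$, with strict inequality if $m>1$. Moreover,
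$$\||w|^p\|_{m_1}\lesssim M^pR^{n/m_1-\alpha p}.$$
In Case I this follows from (9) and (10). In Case II it follows by interpolating between $L^a$ and $L^\ell$ and using (17).

By Young's inequality and $g\,ds=2R\,dR$, the contribution of $|w|^p$ to (18) is at most
$$CM^p\rho^{n/d-\alpha}\int_1^\rho(R/\rho)^{n/m_1-\alpha}R^{-(\alpha(p-1)-2)}\frac{dR}R .$$
The numbers $n/m_1-\alpha$ and $\alpha(p-1)-2$ are nonnegative and not both zero. So the integral is bounded uniformly in $\rho$.

For $z$ in Case II, we have $q\le pm\le\ell$. If $pm>q$, then (17) bounds $|z|^p$ in $L^m$. If $pm=q$, it bounds $|z|^p$ in $L^{m,\infty}$, and then $1<m<d$. Young's inequality, or its weak form, gives $\|\phi_\rho*|z|^p\|_d\lesssim\varepsilon^p\rho^{n/d-\alpha}R^{-N}$. This proves (18).

Since $\alpha\le n/r$, it follows that for $t\le T$,
$$\|\phi_{R(t)}*\Gamma_t\|_d\lesssim(\varepsilon+M^p)R(t)^{n/d-\alpha}.\tag{19}$$

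**Step 3. The local energy.** By (9), $\|U\|_\infty\lesssim MR^{-\alpha}\le MR^{-2/(p-1)}$. So Proposition 6 applies when $M$ is small. With (9) and (19), it gives
$$\|U(t)\|_\ell\lesssim(\varepsilon+M^p)R(t)^{n/\ell-\alpha}.\tag{20}$$
This settles Case I.

**Step 4. The $L^a$ norm of $w$ in Case II.** Fix $t\le T$ and write $R=R(t)$. By (6) and (19),
$$\|P_{\le1/R}w(t)\|_a\lesssim(\varepsilon+M^p)R^{n/a-\alpha}.$$
Let $\lambda=2^j/R$ with $j\ge1$. By (20) and (17),
$$\|P_\lambda w(t)\|_\ell\lesssim(\varepsilon+M^p)(\lambda R)^{-1}R^{n/\ell-\alpha}.\tag{21}$$
Put $d_0=\min\{2,\frac{2n}{(n-2)p}\}$ and $\gamma=n(1/d_0-1/2)$. We claim that
$$\|P_\lambda w(t)\|_c\lesssim(\varepsilon+M^p)(\lambda R)^\gamma R^{n/c-\alpha}.\tag{22}$$
We apply Lemma 7, with $d=c$, to each part of Duhamel's formula for $w$.

*The data, and the times with $R(s)\le1/\lambda$.* The data contribute only if $\lambda\le4$. In both cases the scale in (14) is $\rho\approx1/\lambda$. By (11), $\|P_\lambda h\|_{c,\rho}\lesssim\|\phi_{1/\lambda}*|h|\|_c$. By Young's inequality and (18), these parts contribute at most
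$$C(\varepsilon+M^p)(\lambda R)^{-N}\lambda^{\alpha-n/c}\lesssim(\varepsilon+M^p)R^{n/c-\alpha}.$$

*The times with $R(s)>1/\lambda$.* Now $\rho\approx R(s)$. For lattice cubes of side $R(s)$, Young's inequality and the rapid decay of the kernel of $P_\lambda$ give
$$\|P_\lambda h\|_{L^2(Q)}\lesssim\lambda^\gamma\sum_{Q'}\Big\langle\frac{\operatorname{dist}(Q,Q')}{R(s)}\Big\rangle^{-n-1}\|h\|_{L^{d_0}(Q')}.$$
By (10), $\|f(u(s))\|_{L^{d_0}(Q')}\lesssim R(s)^{n/d_0}\inf_{Q'}U(s)^p$. Since $cp=\ell$, (8) yields
$$\|P_\lambda f(u(s))\|_{c,R(s)}\lesssim(\lambda R(s))^\gamma\|U(s)\|_\ell^p\le M^p(\lambda R)^\gamma R(s)^{n/c-\alpha-2}.$$
Integrating against $g(s)(R(s)/R)^Nds$ completes the proof of (22).

Let $\theta=\frac2{n(p-1)}\in(0,1)$. Then
$$\frac1a=\frac\theta c+\frac{1-\theta}\ell,\qquad\theta(1+\gamma)=\max\Big\{\theta,\frac{n-2}n\Big\}<1.$$
Interpolating (21) and (22) gives
$$\|P_\lambda w(t)\|_a\lesssim(\varepsilon+M^p)(\lambda R)^{\theta(1+\gamma)-1}R^{n/a-\alpha},$$
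which is summable in $j$.

We have shown $M\lesssim\varepsilon+M^p$. By continuity, $M(T)\lesssim\varepsilon$ for all $T$ if $\varepsilon$ is small. Then (9) gives $\|U\|_2\lesssim\varepsilon R^{n/2-\alpha}$, which is (3).

## 5. Proof of Theorem 1(a)

Let $f_j(u)=f(\max\{-j,\min\{u,j\}\})$. These functions are globally Lipschitz and satisfy (2) with the same $C_f$.

Let $\mathcal H=H^{1/2}\times H^{-1/2}$ if $n\ge3$ and $p>\frac n{n-2}$, and let $\mathcal H=H^1\times L^2$ otherwise. The next lemma adapts the standard local theory (compare [LS]) to $b\in L^1_{\rm loc}$.

**Lemma 8.** *(i) If the data of two solutions agree on $B(x_0,\rho)$, then the solutions agree for $|x-x_0|<\rho-t$. In particular, solutions are unique.*

*(ii) There is $\delta_0>0$ such that, on every compact interval $I$ with $|I|+\int_Ib\le\delta_0$, data of $H^1\times L^2$ norm $\delta\le\delta_0$ produce a solution with $\sup_I\|(u,u_t)\|_{H^1\times L^2}\lesssim\delta$.*

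*(iii) In the setting of (ii), let $u^j$ solve the equation with nonlinearity $f_j$. Suppose its data have $H^1\times L^2$ norm at most $\delta_0$ and converge in $\mathcal H$ to those of $u$. Then $(u^j,u^j_t)\to(u,u_t)$ in $C(I;\mathcal H)$.*

*Proof.* If $n\le2$ or $p\le\frac n{n-2}$, the maps $f,f_j:H^1\to L^2$ are uniformly Lipschitz on bounded sets. All three claims then follow from the usual iteration in the energy space.

Otherwise let $q_0=\frac{2(n+1)}{n-1}$, $q_1=\frac{2(n+1)}{n-2}$ and
$$\|u\|_Y=\|(u,u_t)\|_{C(I;\mathcal H)}+\|u\|_{L^{q_0}_{t,x}}.$$
For $|I|\le1$, Strichartz's inequality [Str, KT] states that
$$\|u\|_Y\lesssim\|\text{data}\|_{\mathcal H}+\|\Box u\|_{L^1_tH^{-1/2}+L^{q_0'}_{t,x}}.$$
Let $\mathcal Tu$ solve $\Box\mathcal Tu=f(u)-bu_t$ with the given data. We have
$$|f(u)-f(v)|\lesssim\big(1+(|u|+|v|)^{4/(n-2)}\big)|u-v|,\qquad \frac1{q_0'}=\frac1{q_0}+\frac2{n+1}.$$
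Suppose that $|I|+\int_Ib$ and the $L^{q_1}_{t,x}$ norms of $u$ and $v$ are small. Then, allowing different data for $u$ and $v$,
$$\|\mathcal Tu-\mathcal Tv\|_Y\le C\|\text{difference of the data}\|_{\mathcal H}+\tfrac12\|u-v\|_Y.\tag{23}$$

Put
$$\|u\|_Z=\|u\|_Y+\Big(\int\|u(\cdot,\cdot+y)-u\|_Y^2\,\frac{dy}{|y|^{n+1}}\Big)^{1/2}.$$
This norm controls $(u,u_t)$ in $C(I;H^1\times L^2)$; continuity in time follows by dominated convergence. By Minkowski's inequality it also controls $u$ in $L^{q_0}_tB^{1/2}_{q_0,2}\subset L^{q_0}_tL^d_x$, where $1/d=1/q_0-1/(2n)$. Interpolation with $L_t^\infty L_x^{2n/(n-2)}$ gives $\|u\|_{L^{q_1}_{t,x}}\lesssim\|u\|_Z$.

Apply (23) with $v=0$ and with the translates of $u$. For small $\|u\|_Z$ this gives $\|\mathcal Tu\|_Z\le C\delta+\frac12\|u\|_Z$. The ball $\|u\|_Z\le2C\delta$ is closed in $Y$ by Fatou's lemma, and $\mathcal T$ is a contraction on it. This proves (ii).

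The same construction works uniformly for $f_j$. Since $f_j(u)\to f(u)$ in $L^{q_0'}_{t,x}$, (iii) follows from (23).

For (i), solutions lie in $Y$ because $H^1\subset L^{q_0}$. The difference $h$ of two solutions $u,v$ satisfies $\Box h=Vh-bh_t$, with $|V|\lesssim(|u|+|v|)^{p-1}$. On short intervals, Picard iteration for this linear equation converges to $h$ in $Y$, as in (23). All iterates vanish in the cone. Repeating this on successive intervals proves (i). ∎

Now let $u^j$ be the global solution with nonlinearity $f_j$ and data $(u_0,u_1)$. By Section 4, it satisfies (3) uniformly in $j$. In particular, its $H^1\times L^2$ norm is at most $C\varepsilon\le\delta_0$ at all times.

Partition $[0,\infty)$ into a locally finite family of intervals as in Lemma 8(ii). Apply (ii) and (iii) on each in turn. At every stage the limit inherits (3) by weak lower semicontinuity, so the construction continues. This gives a global solution satisfying (3), and it is unique by (i). ∎

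## 6. Proof of Theorem 1(b)

Let $f=|u|^p$. We first adapt the test-function method [Z, LNZ] to rough $b$.

**Lemma 9.** *Let $u$ be a global solution with data $(u_0,0)$, where $u_0\ge0$. For $L\ge1$,*
$$\int_{|x|<L}u_0\,dx+\iint_{G(t)<L^2,\ |x|<L}g|u|^p\,dx\,dt\lesssim L^{n-2/(p-1)}.\tag{24}$$
*If $p\le p_F$, then $u_0=0$.*

*Proof.* Fix an integer $k$ with $(k-1)p\ge k+1$. Put
$$\psi(x)=\chi(x/L),\qquad\zeta(t)=\min\{1,(2-G(t)/L^2)_+\},\qquad y(t)=\int_t^\infty e^{\Lambda(t)-\Lambda(s)}\zeta(s)^kds.$$
Then $by-y'=\zeta^k$ and $y\le g\zeta^k$. Since $g^2\lesssim G$, the function $y_0=g\zeta^{k+1}$ satisfies
$$by_0-y_0'\le\big(1+(k+1)g^2L^{-2}\big)\zeta^k\lesssim\zeta^k.$$
Both $y$ and $y_0$ vanish for large $t$, so $y\gtrsim g\zeta^{k+1}$.

For $X(t)=\int u\psi^{k+1}dx$ we have $(yX'+\zeta^kX)'=y(X''+bX')+(\zeta^k)'X$. Integrating in time gives
$$\int u_0\psi^{k+1}+\iint y\psi^{k+1}|u|^p=-\iint u\big(y\Delta\psi^{k+1}+(\zeta^k)'\psi^{k+1}\big).$$
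The last bracket is $O(L^{-2}g(\zeta\psi)^{k-1})$. It is supported in
$$\Omega_L=\{G\le2L^2,\ |x|\le2L\}\setminus\{G<L^2,\ |x|<L\},$$
and $\iint_{\Omega_L}g\lesssim L^{n+2}$. By Hölder's inequality,
$$\int u_0\psi^{k+1}+\iint g(\zeta\psi)^{k+1}|u|^p\lesssim L^{\frac{n+2}{p'}-2}\Big(\iint_{\Omega_L}g(\zeta\psi)^{k+1}|u|^p\Big)^{1/p}.$$
Young's inequality now gives (24).

If $p\le p_F$, then (24) shows that $\iint g|u|^p<\infty$. The right side of the last display then tends to zero as $L\to\infty$, so $u_0=0$. ∎

Lemma 9 settles the case $p\le p_F$, with any nonzero $0\le u_0\in C_c^\infty$.

If $p<1+2r/n$, take $u_0=\langle x\rangle^{-\gamma}$ with $n/r<\gamma<2/(p-1)$. Then $(u_0,0)\in\mathcal D_{r,\ell}$, and $\int_{|x|<L}\varepsilon u_0\gtrsim\varepsilon L^{n-\gamma}$ contradicts (24).

It remains to treat
$$p>p_F,\qquad p\ge1+2r/n,\qquad p(p-1)<2q/n.\tag{25}$$
In this case $q>r$, so $n\ge2$ and $q<\ell$.

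### Oscillating needles

Write $x=(x',x_n)$, and fix a nonzero $0\le\Phi\in C_c^\infty(B(0,1))$. For $\lambda\ge1$ set
$$\Phi_\lambda(x)=\lambda^{(n-1)/2}\,\Phi(\lambda x',x_n)\,(1+\cos\lambda x_n).$$
This function is nonnegative and supported in $B(0,1)$. It satisfies
$$\|\Phi_\lambda\|_r\lesssim\lambda^{-\beta},\qquad\|\Phi_\lambda\|_{H^1}\lesssim\lambda.\tag{26}$$
Its $L^1$ norm tends to zero as $\lambda\to\infty$. The $L^1$ norm of the wave it generates does not.

**Lemma 10.** *There are $c_1,C>0$ with the following property. If $\lambda$ is large and $\delta\lambda>0$ is small, the solution $v$ with data $(\delta\Phi_\lambda,0)$ exists on $[0,1]$, and*
$$\int_0^1\!\!\int_{|x|<2}|v|\,dx\,dt\ge c_1\delta-C(\delta\lambda)^p.$$

*Proof.* Parametrize frequencies by $\xi=(\lambda\eta,\lambda+\tau)$, with $(\eta,\tau)\in\mathbb R^{n-1}\times\mathbb R$. Uniformly for $|(\eta,\tau)|\le1$,
$$\lambda^{(n-1)/2}\widehat{\Phi_\lambda}(\xi)=\tfrac12\widehat\Phi(\eta,\tau)+o(1)\qquad(\lambda\to\infty).$$
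Since $\widehat\Phi(0)\ne0$, we can choose $\Psi\in C_c^\infty(B(0,1))$ with $\iint\widehat\Phi\Psi=1$.

We have $|\xi|=\lambda\sqrt{|\eta|^2+(1+\tau/\lambda)^2}$. For $\lambda\ge2$, the square root has a uniformly positive definite Hessian in $\eta$ on the support of $\Psi$. Stationary phase in $\eta$ [St, Ch. VIII] gives
$$\sup_x\Big|\iint e^{-ix\cdot\xi+is|\xi|}\Psi\,d\eta\,d\tau\Big|\lesssim(\lambda|s|)^{-(n-1)/2}\qquad(s\ne0).\tag{27}$$

Fix $t\in(0,1]$ and define
$$\mathcal J(h)=\lambda^{(n-1)/2}\iint\widehat h(\xi)e^{-it|\xi|}\Psi\,d\eta\,d\tau.$$
By (27), $|\mathcal J(h)|\lesssim t^{-(n-1)/2}\|h\|_1$. By (5), with $\nu=\nu_{t,0}$,
$$\mathcal J(K_0(t,0)\Phi_\lambda)=\frac14\int\!\!\iint\big(e^{i(\sigma-t)|\xi|}+e^{-i(\sigma+t)|\xi|}\big)\widehat\Phi\Psi\,d\eta\,d\tau\,d\nu(\sigma)+o(1).$$
Estimate (27) also holds with amplitude $\widehat\Phi\Psi$. By dominated convergence, the last expression tends to $\frac14\nu(\{t,-t\})>0$.

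Hence $\liminf_{\lambda\to\infty}\|K_0(t,0)\Phi_\lambda\|_1>0$ for each $t\in(0,1]$. By Fatou's lemma, for large $\lambda$,
$$\int_0^1\|K_0(t,0)\Phi_\lambda\|_1\,dt\ge c_1>0.$$

By Lemma 8, $v$ exists on $[0,1]$, is supported in $|x|<2$, and satisfies $\|v\|_{H^1}\lesssim\delta\lambda$. By (5), $K_0(t,0)\Phi_\lambda$ is also supported in $|x|<2$, and $|K_1(t,s,\mu)|\le\min\{1,1/\mu\}$ for $t\le1$. Since $L^{(p+1)/p}\subset H^{-1}$, Duhamel's formula gives
$$\|v(t)-\delta K_0(t,0)\Phi_\lambda\|_2\lesssim\sup_{s\le1}\||v(s)|^p\|_{H^{-1}}\lesssim(\delta\lambda)^p.$$
The claim follows from the Cauchy–Schwarz inequality on $\{|x|<2\}$. ∎

### The datum

Assume (25). For $j\ge1$ put
$$L_j=2^j,\qquad\lambda_j=L_j^{n/q-n/\ell},\qquad\delta_j=j^{-2}L_j^{-n/q},$$
and define
$$u_0=\sum_{j\ge1}\delta_j\sum_{y\in10\mathbb Z^n,\ L_j/2<|y|\le L_j}\Phi_{\lambda_j}(\cdot-y).\tag{28}$$
This function is smooth and nonnegative. By (26) and the definition of $q$, the $L^r$ and $X_\ell$ norms of the $j$-th group are bounded by constants times
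$$\delta_j\lambda_j^{-\beta}L_j^{n/r}=j^{-2}\qquad\text{and}\qquad\delta_j\lambda_jL_j^{n/\ell}=j^{-2},$$
respectively. Thus $(u_0,0)\in\mathcal D_{r,\ell}$. The second identity also shows that
$$\langle x\rangle^{n/\ell-n/2}(u_0,\nabla u_0)\in L^2.\tag{29}$$

Suppose that the data $(\varepsilon u_0,0)$ have a global solution $u$ for some $\varepsilon>0$. We have $\lambda_j\to\infty$ and $\delta_j\lambda_j\to0$. By (16), $p>\ell/q$, and hence $(\delta_j\lambda_j)^p=o(\delta_j)$.

Let $j$ be large and let $y$ be a centre in the $j$-th group. On $B(y,5)$ the datum consists of a single needle. By Lemma 8(i), $u$ agrees on $[0,1]\times B(y,2)$ with a translate of the solution in Lemma 10, with $\delta=\varepsilon\delta_j$ and $\lambda=\lambda_j$. That lemma and Hölder's inequality give
$$\int_0^1\!\!\int_{B(y,2)}|u|^p\gtrsim(\varepsilon\delta_j)^p.$$

There are $\approx L_j^n$ such disjoint balls, and $g$ is bounded below on $[0,1]$. So (24), with $L=2L_j$, yields
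$$\varepsilon^pj^{-2p}L_j^{\,n-np/q}\lesssim L_j^{\,n-2/(p-1)}.$$
By (25), $np/q<2/(p-1)$, so this is false for large $j$. Theorem 1 is proved. ∎

## 7. Proof of the corollaries

For $r=1$ we have $\frac{n+1}q=2+\frac{n-1}\ell$.

If $\ell=2$, then $q=\frac{2(n+1)}{n+3}$. This is less than $p_F$ for $n\le4$ and greater than $p_F$ for $n\ge5$. Since $p_F(p_F-1)=2p_F/n$, condition (C) reduces to the one in Corollary 3. This also proves Corollary 2 for $n\le4$.

Let $n\ge5$ and write $1/\ell=1/2+\kappa/n$. Then $q$ is strictly decreasing in $\kappa$, and $q=p_F$ exactly when $\kappa=\kappa_n$.

Given $p>p_F$, choose $\kappa<\kappa_n$ so close to $\kappa_n$ that $q<p$. Then (C) holds and $m=1$. By Hölder's inequality for sums, the norm in Corollary 2 controls the $\mathcal D_{1,\ell}$ norm. So Theorem 1(a) applies.

Conversely, let $0\le\kappa<\kappa_n$. Then $q>p_F$, so (25) holds for all $p>p_F$ close to $p_F$. By (29), the datum (28) is integrable and has finite $\langle x\rangle^\kappa$-weighted energy. None of its positive multiples has a global solution. ∎
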